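\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{problem}[equation]{Problem}

\newcommand\bs{{\boldsymbol s}}
\newcommand\bt{{\boldsymbol t}}
\newcommand\br{{\boldsymbol r}}
\newcommand\bff{{\boldsymbol f}}
\newcommand\bg{{\boldsymbol g}}
\newcommand\bu{{\boldsymbol u}}
\newcommand\bw{{\boldsymbol w}}
\newcommand\bx{{\boldsymbol x}}
\newcommand\by{{\boldsymbol y}}
\newcommand\bz{{\boldsymbol z}}
\newcommand\bD{{\boldsymbol D}}
\newcommand\inv{^{-1}}
\newcommand\NN{\mathbb N[v,v^{-1}]}
\newcommand\ZZ{\mathbb Z[v,v^{-1}]}
\newcommand\cE{\mathcal E}
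\newcommand\cG{\mathcal G}
\newcommand\cK{\mathcal K}
\DeclareMathOperator\DIV{Div}
\DeclareMathOperator\Hom{Hom}

\title{Dual standard bases and positivity in Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $W$ be a finite Coxeter group and $c$ a standard Coxeter element. We
complete the simple elements of the dual braid monoid of $c$ to an explicit
family of $|W|$ rational permutation braids whose images form a basis of the
Iwahori--Hecke algebra. This basis has both positivity properties of the
standard basis: its elements expand positively in the Kazhdan--Lusztig basis
$\{C_w\}$, and every $C'_w$ expands positively in it. The Rouquier complexes of
these braids form a full exceptional sequence, and every Soergel bimodule is an
iterated extension of their grading shifts.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

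The purpose of this paper is to give the dual braid monoid a basis of the
Iwahori--Hecke algebra with the positivity properties that the classical braid
monoid provides.

Let $W$ be a finite Coxeter group. The simple elements of the classical braid
monoid map to the standard basis $\{H_w\}$ of the Hecke algebra $H(W)$. Two
positivity theorems, proved in general by Elias and Williamson \cite{EW}, relate
this basis to the two bases of Kazhdan and Lusztig \cite{KL}. Each $C'_w$ is a
positive combination of the $H_y$; this is the positivity of the
Kazhdan--Lusztig polynomials. Each $H_y$ is a positive combination of the $C_w$;
this is the positivity of the inverse polynomials.

Every standard Coxeter element $c$ defines a second Garside structure on the
braid group, the \emph{dual braid monoid} of Bessis \cite{Bessis}. Its simple
elements are called \emph{simple dual braids}. Digne and Gobet \cite{DG} proved,
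in all irreducible types except $D_n$, that they are \emph{rational permutation
braids}, also known as Mikado braids, and deduced that they expand positively in
the basis $\{C_w\}$. Type $D_n$ was settled by Baumeister and Gobet \cite{BG}
and by Licata and Queffelec \cite{LQ}. Gobet \cite{GobSort} then wrote simple
dual braids explicitly as fractions, using Reading's sortable elements. Defant
and Williams \cite[Theorem 3.6]{DW} have recently given a uniform proof of a
formula of this kind.

These results concern only the second of the two positivity theorems, and only a
Catalan number of elements. To state the first theorem one needs a basis, and
there are too few simple dual braids to form one. This shortage is pointed out
in \cite[Section 8.3]{DG}, and in \cite[Section 1.1]{DW} as an obstacle to a dual
theory of Hecke algebras. Filling the gaps with classical simple braids does give
a basis, but positivity then fails already in type $B_2$ (Remark \ref{rem:naive}).

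We construct, for every finite $W$ and every $c$, a family $(\bz_y)_{y\in W}$ of
rational permutation braids which contains all the simple dual braids. Their
images $Z_y$ form a basis of $H(W)$, the \emph{dual standard basis}, and we prove
(Theorem \ref{thm:main}) that
$$
Z_y\in\sum_{w\in W}\NN\,C_w
\qquad\text{and}\qquad
C'_w\in\sum_{y\in W}\NN\,Z_y .
$$
The theorem of \cite{DG,BG,LQ} is the first assertion for $c$-sortable $y$, and
we do not use it in the proof. We also lift the second assertion to Soergel
bimodules (Theorem \ref{thm:cat}).

The starting point, recalled in Section \ref{sec:twisted}, is the family of
twisted standard bases introduced by Dyer \cite{Dyernil}. Each of them has both
positivity properties \cite{DL,Dyer,GobTw}, but in general none contains all the
simple dual braids. Two adjacent twisted bases differ by a block diagonal matrix,
so one can change the twist on some blocks and keep it on the others. The
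coordinate functions of the resulting basis are still coordinate functions of
twisted bases, and are therefore positive on the $C'_w$. In Section \ref{sec:tree}
we organize a sequence of such partial changes along the binary tree that
generates the sortable elements. The tree comes from the work of Reading
\cite{Reading} and Reading--Speyer \cite{RS}, and the use of sortable elements as
denominators of simple dual braids is due to Gobet \cite{GobSort}. The new
ingredient is a decomposition of the Hecke algebra along this tree. Positivity is
deduced in Section \ref{sec:pos}, and Section \ref{sec:cat} deals with Rouquier
complexes. For infinite Coxeter groups we obtain only a partial result (Remark
\ref{rem:infinite}).

\section{Braid monoids and sortable elements}

\subsection{Coxeter groups and the classical braid monoid}
Throughout, $(W,S)$ is a finite Coxeter system of rank $n$, not necessarily
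irreducible, with length function $\ell$ and Bruhat order $\le$. For $J\subset S$
we write $W_J$ for the subgroup generated by $J$, and $\Phi_J^+$ for its set of
positive roots in the geometric representation. The simple roots are denoted by
$\alpha_s$. One has $ws>w$ if and only if the root $w\alpha_s$ is positive.

\begin{lemma}\label{lem:bruhat}
Let $g\in W$, $s\in S$ and $J\subset S$.
\begin{enumerate}
\item If $gs>g$ and $y\ge g$, then $ys\ge g$.
\item If $g\le x\le y$ and $y\in gW_J$, then $x\in gW_J$.
\end{enumerate}
\end{lemma}
\begin{proof}
Statement (1) is clear if $ys>y$, and is the lifting property
\cite[Proposition 2.2.7]{BB} otherwise. Statement (2) holds because the map
sending $x$ to the shortest element of $xW_J$ preserves the Bruhat order
\cite[Proposition 2.5.1]{BB}.
\end{proof}

Let $B(W)$ be the Artin--Tits group of $(W,S)$ and $p:B(W)\to W$ the canonical
surjection. For $w\in W$, the bold letter $\bw$ denotes the positive braid that
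lifts the reduced expressions of $w$. A \emph{rational permutation braid} is a
braid $\bx\by\inv$ with $x,y\in W$; see \cite[Section 4]{DG}.

\subsection{Dual braid monoids}
Fix an enumeration $s_1,\dots,s_n$ of $S$ and let $c=s_1\cdots s_n$. Let $\ell_T$
be the length with respect to the set of all reflections, and put
$$\DIV(c)=\{x\in W\mid \ell_T(x)+\ell_T(x\inv c)=n\}.$$
The \emph{Hurwitz moves} on a tuple of elements of a group replace two consecutive
entries $(a,b)$ by $(aba\inv,a)$ or by $(b,b\inv ab)$. Let $\mathcal O_c$ be the
orbit of $(\bs_1,\dots,\bs_n)\in B(W)^n$ under these moves. We regard the dual
braid monoid of $c$ as a submonoid of $B(W)$ and denote by $\bD_c$ its set of
simple elements. We need only the following description.

\begin{proposition}[\cite{Bessis}; see {\cite[Section 3]{DG}}]\label{prop:dual}
The set $\bD_c$ consists of the products $\bt_1\cdots\bt_k$ with $0\le k\le n$ and
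$(\bt_1,\dots,\bt_n)\in\mathcal O_c$. The map $p$ restricts to a bijection
$\bD_c\to\DIV(c)$.
\end{proposition}

\subsection{Sortable elements}
Let $d=(r_1,\dots,r_m)$ be a sequence of distinct elements of $S$, and write
$J(d)=\{r_1,\dots,r_m\}$. We use the recursive description of sortable elements
from \cite[Section 2]{Reading}.

\begin{definition}\label{def:sortable}
If $m=0$, the identity is the only \emph{$d$-sortable} element. If $m>0$, an
element $u\in W_{J(d)}$ is \emph{$d$-sortable} when one of the following holds:
\begin{enumerate}
\item $r_1u<u$ and $r_1u$ is $(r_2,\dots,r_m,r_1)$-sortable;
\item $u\in W_{J(d)\setminus\{r_1\}}$ and $u$ is $(r_2,\dots,r_m)$-sortable.
\end{enumerate}
For $d=(s_1,\dots,s_n)$ we say \emph{$c$-sortable}.
\end{definition}

\begin{theorem}[{\cite[Theorem 6.1]{Reading}}]\label{thm:reading}
The number of $c$-sortable elements of $W$ is $|\DIV(c)|$.
\end{theorem}

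\section{Twisted standard bases}\label{sec:twisted}

\subsection{The Iwahori--Hecke algebra}
The algebra $H(W)$ is the quotient of $\ZZ[B(W)]$ by the relations
$\bs^2=(v\inv-v)\bs+1$ for $s\in S$. We write $H_w$ for the image of $\bw$. In the
notation of \cite{DG} one has $H_w=v^{\ell(w)}T_w$; this rescaling has no effect on
positivity. The Kazhdan--Lusztig bases $\{C_w\}$ and $\{C'_w\}$ are the same as in
\cite{DG}, so that $C_s=H_s-v\inv$ and $C'_s=H_s+v$.

The next theorem is due to Dyer and Lehrer \cite{DL} for finite Weyl groups. For
finite Coxeter groups it follows from \cite{Dyer} and \cite{EW}, and it is proved
for all Coxeter groups in \cite{GobTw}.

\begin{theorem}\label{thm:dyer}
For all $x,y\in W$ one has
$$
H_xH_y\inv\in\sum_{w\in W}\NN\,C_w
\qquad\text{and}\qquad
C'_xH_y\in\sum_{w\in W}\NN\,H_w .
$$
\end{theorem}

\subsection{Changing the twist on part of a basis}
For each $f\in W$ the family $(H_fH_y\inv)_{y\in W}$ is a basis of $H(W)$, which we
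call a \emph{twisted standard basis}. When $f$ is the longest element $w_0$, it is
the standard basis up to reindexing.

\begin{definition}
For $f\in W$ and $X\subset W$, let $M(f,X)$ be the span of the $H_fH_y\inv$ with
$y\in X$. Let $\pi_{f,X}$ be the projection of $H(W)$ onto $M(f,X)$ along
$M(f,W\setminus X)$. We abbreviate $\pi_{f,\{y\}}$ to $\pi_{f,y}$.
\end{definition}

\begin{lemma}\label{lem:wall}
Let $f\in W$, $s\in S$ and $X\subset W$ satisfy $fs>f$ and $Xs=X$. Then
$M(fs,X)=M(f,X)$ and $\pi_{fs,X}=\pi_{f,X}$.
\end{lemma}
\begin{proof}
If $ys>y$, then $H_{ys}\inv=H_s\inv H_y\inv$. By the quadratic relation, the span
of $H_y\inv$ and $H_{ys}\inv$ is stable under left multiplication by
$H_s^{\pm1}$. Since $H_{fs}=H_fH_s$, we get $M(fs,\{y,ys\})=M(f,\{y,ys\})$. Both
$X$ and its complement are unions of such pairs. Hence the two projections have
the same image and the same kernel.
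\end{proof}

\begin{lemma}\label{lem:coordinate}
Let $f,y,w\in W$. Then $\pi_{f,y}(C'_w)=q(v)\,H_fH_y\inv$, where $q(v\inv)$ is the
coefficient of $H_y$ in $C'_{w\inv}H_f$. In particular $q\in\NN$.
\end{lemma}
\begin{proof}
Write $H_f\inv C'_w=\sum_x q_x(v)H_x\inv$, so that $q=q_y$. The ring
anti-automorphism of $H(W)$ given by $v\mapsto v\inv$ and $H_x\mapsto H_x\inv$ is
the composite of the bar involution and the linear anti-automorphism
$H_x\mapsto H_{x\inv}$. It therefore sends $C'_w$ to $C'_{w\inv}$. Applying it
gives $C'_{w\inv}H_f=\sum_xq_x(v\inv)H_x$, and Theorem \ref{thm:dyer} gives the
last assertion.
\end{proof}

\section{The sorting tree}\label{sec:tree}

\subsection{A partition of the Coxeter group}

\begin{definition}\label{def:tree}
The \emph{sorting tree} is the rooted tree whose nodes are the triples
$\nu=(f,g,d)$ constructed below. Here $f,g\in W$ and $d=(r_1,\dots,r_m)$ is a
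sequence of distinct elements of $S$. Each node also carries an element
$f^*\in W$. The root is $(1,1,(s_1,\dots,s_n))$. If $m=0$, then $\nu$ is a leaf
and $f^*=f$. Otherwise put $s=r_1$.
\begin{enumerate}
\item If $gs>g$, then $f^*=fs$ and $\nu$ has two children,
$$\nu^0=(f^*,g,(r_2,\dots,r_m)),\qquad \nu^+=(f^*,gs,(r_2,\dots,r_m,s)).$$
\item If $gs<g$, then $f^*=f$ and $\nu$ has the single child
$\nu^0=(f^*,g,(r_2,\dots,r_m))$.
\end{enumerate}
\end{definition}

The tree is finite, because $\ell(g)-m$ increases by one along each edge. The
passage to $\nu^0$ corresponds to an unforced skip of \cite{RS} in case (1), and to
a forced skip in case (2).

\begin{lemma}\label{lem:roots}
Let $(f,g,d)$ be a node and $\beta\in\Phi^+_{J(d)}$. If $g\beta$ is positive, then
so is $f\beta$. In particular, $fs>f$ in case (1) of Definition \ref{def:tree}.
\end{lemma}
\begin{proof}
The second assertion is the first one for $\beta=\alpha_s$. The first is clear at
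the root. Assume that it holds at $\nu=(f,g,d)$, and put $J=J(d)$ and $s=r_1$. In
case (2) it plainly holds at the child of $\nu$. Suppose that $gs>g$, so that
$f\alpha_s$ is positive.

Consider $\nu^+$, and let $\beta\in\Phi_J^+$ be such that $gs\beta$ is positive.
Since $gs\alpha_s$ is negative, $\beta\ne\alpha_s$, whence $s\beta\in\Phi_J^+$. The
hypothesis applied to $s\beta$ shows that $fs\beta$ is positive.

Consider $\nu^0$, and let $\beta\in\Phi^+_{J\setminus\{s\}}$ be such that $g\beta$
is positive. Then $f\beta$ is positive. As $\alpha_s$ does not occur in $\beta$, we
have $s\beta=\beta+k\alpha_s$ with $k\ge0$. Hence $fs\beta=f\beta+kf\alpha_s$ is
positive.
\end{proof}

To a node $\nu=(f,g,d)$ we attach the set
$$X(\nu)=\{y\in gW_{J(d)}\mid y\ge g\}.$$
It is equal to $W$ at the root and to $\{g\}$ at a leaf.

\begin{lemma}\label{lem:sets}
Let $\nu=(f,g,d)$ be a node which is not a leaf, and put $s=r_1$.
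\begin{enumerate}
\item The set $X(\nu^0)$ is a lower subset of $X(\nu)$ for the Bruhat order.
\item If $gs>g$, then $X(\nu^+)$ is an upper subset of $X(\nu)$ disjoint from
$X(\nu^0)$, and $X(\nu)s=X(\nu)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $I=J(d)\setminus\{s\}$. We have $X(\nu^0)=X(\nu)\cap gW_I$, which is a lower
subset of $X(\nu)$ by Lemma \ref{lem:bruhat}(2). If $gs>g$, then $X(\nu^+)$ is the
set of elements of $X(\nu)$ that are greater than or equal to $gs$. Its least
element $gs$ does not lie in $gW_I$, so it does not meet the lower subset
$X(\nu^0)$. The equality $X(\nu)s=X(\nu)$ follows from Lemma \ref{lem:bruhat}(1).
\end{proof}

Let $Y(\nu)$ be what remains of $X(\nu)$ after removing the sets $X(\mu)$ of the
children $\mu$ of $\nu$. By Lemma \ref{lem:sets}, every element of $W$ lies in
exactly one of the sets $Y(\nu)$.

\begin{definition}\label{def:braids}
For $y\in W$, let $f_y$ be the element $f^*$ of the node $\nu$ such that
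$y\in Y(\nu)$. The \emph{dual standard braid} indexed by $y$, and its image in
$H(W)$, are
$$\bz_y=\bff_y\,\by\inv\qquad\text{and}\qquad Z_y=H_{f_y}H_y\inv .$$
\end{definition}

Thus one computes $f_y$ by starting at the root and moving, for as long as
possible, to a child $\mu$ with $y\in X(\mu)$. The only choice in the construction
is the reduced expression $s_1\cdots s_n$ of $c$.

\subsection{The leaves give simple dual braids}

\begin{lemma}\label{lem:leaves}
The elements $g$ that occur in the leaves $(f,g,\emptyset)$ are exactly the
$c$-sortable elements.
\end{lemma}
\begin{proof}
We show, by induction from the leaves to the root, that the second entries of the
leaves descending from $\nu=(f,g,d)$ are the products $gu$ with $u$ a $d$-sortable
element and $\ell(gu)=\ell(g)+\ell(u)$. This is clear if $\nu$ is a leaf.
Otherwise put $s=r_1$. The leaves descending from $\nu^0$ account for the elements
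$u$ in case (2) of Definition \ref{def:sortable}. The two conditions
$$su<u,\qquad \ell(gu)=\ell(g)+\ell(u)$$
are together equivalent to the two conditions
$$gs>g,\qquad \ell(gs\cdot su)=\ell(gs)+\ell(su).$$
So elements $u$ in case (1) of that definition occur only when $\nu^+$ exists, and
they then correspond to the leaves descending from $\nu^+$.
\end{proof}

\begin{proposition}\label{prop:simple}
If $y$ is $c$-sortable, then $\bz_y\in\bD_c$.
\end{proposition}
\begin{proof}
We claim that, for each node $(f,g,(r_1,\dots,r_m))$, some tuple of $\mathcal O_c$
begins with
\begin{equation}\label{eq:tuple}
(\bt_1,\dots,\bt_k,\ \bg\br_1\bg\inv,\dots,\bg\br_m\bg\inv),
\qquad\text{where }\bt_1\cdots\bt_k=\bff\bg\inv .
\end{equation}
At the root take $k=0$. Assume the claim for a node $\nu$ with $m>0$, and put
$s=r_1$ and $a=\bg\bs\bg\inv$.

Suppose that $gs>g$. The positive lift of $gs$ is $\bg\bs$, and by Lemma
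\ref{lem:roots} that of $fs$ is $\bff\bs$. For $\nu^0$ we keep the same tuple and
put $\bt_{k+1}=a$, so that $\bt_1\cdots\bt_{k+1}=\bff\bs\bg\inv$. For $\nu^+$ we
move $a$ past the next $m-1$ entries by moves $(a,b)\mapsto(aba\inv,a)$. The last
$m$ entries of \eqref{eq:tuple} become the conjugates of
$\br_2,\dots,\br_m,\bs$ by $\bg\bs$, and
$\bt_1\cdots\bt_k=(\bff\bs)(\bg\bs)\inv$.

Suppose that $gs<g$. We move $a$ past the next $m-1$ entries by moves
$(a,b)\mapsto(b,b\inv ab)$. These entries are unchanged, so the new tuple has the
form required for $\nu^0$. This proves the claim.

If $y$ is $c$-sortable, there is a leaf $(f,y,\emptyset)$ by Lemma
\ref{lem:leaves}, and $f_y=f$. By the claim and Proposition \ref{prop:dual}, the
braid $\bz_y=\bff\by\inv$ lies in $\bD_c$.
\end{proof}

\section{Positivity properties}\label{sec:pos}

\subsection{The dual standard basis}
The elements $Z_y$ are taken from many different twisted standard bases. The next
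proposition says that each of them keeps the coordinate function it has in its own
twisted basis.

\begin{proposition}\label{prop:basis}
The family $(Z_y)_{y\in W}$ is a $\ZZ$-basis of $H(W)$, and
$$\sum_{y\in W}\pi_{f_y,y}=\mathrm{id}_{H(W)} .$$
\end{proposition}
\begin{proof}
We prove, by induction from the leaves to the root, that for each node
$\nu=(f,g,d)$ the family $(Z_y)_{y\in X(\nu)}$ is a basis of $M(f,X(\nu))$ and
$$\pi_{f,X(\nu)}=\sum_{y\in X(\nu)}\pi_{f_y,y}.$$
At the root this is the proposition.

First, $M(f,X(\nu))=M(f^*,X(\nu))$ and $\pi_{f,X(\nu)}=\pi_{f^*,X(\nu)}$. This is
trivial if $f^*=f$. Otherwise we are in case (1) of Definition \ref{def:tree}, and
it follows from Lemma \ref{lem:wall}, whose hypotheses hold by Lemmas
\ref{lem:roots} and \ref{lem:sets}(2).

Next, $X(\nu)$ is the disjoint union of $Y(\nu)$ and of the sets $X(\mu)$, where
$\mu$ runs over the children of $\nu$. Therefore
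\begin{align*}
M(f^*,X(\nu))&=\bigoplus_{y\in Y(\nu)}\ZZ\,Z_y\ \oplus\ \bigoplus_\mu M(f^*,X(\mu)),\\
\pi_{f^*,X(\nu)}&=\sum_{y\in Y(\nu)}\pi_{f_y,y}+\sum_\mu\pi_{f^*,X(\mu)} .
\end{align*}
The first entry of each child $\mu$ is $f^*$, so the induction hypothesis applies
to the terms indexed by $\mu$.
\end{proof}

We call $(Z_y)_{y\in W}$ the \emph{dual standard basis}.

\subsection{Positivity in both directions}

\begin{theorem}\label{thm:main}
Let $(W,S)$ be a finite Coxeter system and $c=s_1\cdots s_n$ a standard Coxeter
element.
\begin{enumerate}
\item The braids $\bz_y$, $y\in W$, are rational permutation braids. Each element
of $W$ is the image under $p$ of exactly one of them, and their images $Z_y$ form a
basis of $H(W)$.
\item Every simple dual braid is one of the $\bz_y$, and $\bz_y\in\bD_c$ if and
only if $y$ is $c$-sortable.
\item For every $y\in W$ one has
$$Z_y\in\sum_{w\in W}\NN\,C_w.$$
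\item For every $w\in W$ one has
$$C'_w=\sum_{y\in W}q_{y,w}\,Z_y\qquad\text{with}\qquad q_{y,w}\in\NN .$$
Explicitly, $q_{y,w}(v\inv)$ is the coefficient of $H_y$ in $C'_{w\inv}H_{f_y}$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) The $\bz_y$ are rational permutation braids by definition, and the $Z_y$ form a
basis by Proposition \ref{prop:basis}. Setting $v=1$ shows that the family
$(p(\bz_y))_{y\in W}$ is a basis of $\mathbb Z[W]$. It therefore lists each element
of $W$ exactly once.

(2) The $\bz_y$ are pairwise distinct by (1). Those with $y$ sortable lie in
$\bD_c$ by Proposition \ref{prop:simple}. There are $|\bD_c|$ of them by Theorem
\ref{thm:reading} and Proposition \ref{prop:dual}. Hence they exhaust $\bD_c$, and
no other $\bz_y$ lies in $\bD_c$.

(3) Since $Z_y=H_{f_y}H_y\inv$, this follows from Theorem \ref{thm:dyer}.

(4) Proposition \ref{prop:basis} gives $C'_w=\sum_y\pi_{f_y,y}(C'_w)$. Now apply
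Lemma \ref{lem:coordinate} to each term.
\end{proof}

\begin{remark}
Setting $v=1$ gives $q_{y,w}(1)=P_{p(\bz_y),w}(1)$, where $P_{x,w}$ is the
Kazhdan--Lusztig polynomial. By positivity, $q_{y,w}$ is therefore nonzero exactly
when $p(\bz_y)\le w$. For $w=w_0$, the equality
$C'_{w_0}H_f=v^{-\ell(f)}C'_{w_0}$ yields
$$C'_{w_0}=\sum_{y\in W}v^{\ell(f_y)+\ell(y)-\ell(w_0)}Z_y .$$
\end{remark}

\begin{example}
Let $W$ be of type $I_2(m)$ with $m\ge3$, and let $c=st$. Write $u_k=sts\cdots$ and
$u'_k=tst\cdots$ for the alternating products with $k$ factors. The sortable
elements are $t$ and $u_0,\dots,u_m$. They give the simple dual braids
$$\bz_1=\bs\bt,\qquad \bz_t=\bs,\qquad
\bz_{u_k}=\bu_{k+1}\bu_k\inv\quad(1\le k<m),\qquad \bz_{w_0}=1.$$
The $m-2$ additional braids are $\bz_{u'_k}=\bu_k(\bu'_k)\inv$ for $2\le k<m$. For
$m=3$ the only one is $\bt\inv\bs$, and
$$C'_{sts}=v\inv H_sH_t+H_sH_tH_s\inv+H_s+vH_t\inv H_s+v^2H_t+v^3 .$$
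\end{example}

\begin{remark}\label{rem:naive}
Two simpler constructions fail.

One could complete $\bD_c$ by the positive lifts of the elements outside $\DIV(c)$.
In type $B_2$ with $c=st$, this replaces $H_{sts}$ and $H_{tst}$ in the standard
basis by
$$H_sH_tH_s\inv=H_{sts}+(v-v\inv)H_{st},\qquad
H_t\inv H_sH_t=H_{tst}+(v-v\inv)H_{st}.$$
In the resulting basis, the coefficient of $H_{st}$ in $C'_{w_0}$ is
$v^2+2v(v\inv-v)=2-v^2$.

One could also look for a single twisted basis $(H_fH_y\inv)_y$ containing the
image of $\bD_c$. Such a basis contains $H_s$ only if $sf<f$, so $f=w_0$ and the
basis is the standard one. But if $s$ precedes $t$ in $c$ and $st\ne ts$, the
simple dual braid $\bs\bt\bs\inv$ does not map to a standard basis element.
\end{remark}

\begin{remark}\label{rem:infinite}
If $W$ is infinite of finite rank, cut the sorting tree at any fixed depth, and put
$f^*=f$ and $Y(\nu)=X(\nu)$ at the nodes of that depth. The arguments above still
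give a basis of $H(W)$ satisfying (1), (3) and (4) of Theorem \ref{thm:main}, since
Theorem \ref{thm:dyer} holds for all Coxeter groups. Given finitely many
$c$-sortable elements, a large enough depth ensures that their braids $\bz_y$ are
partial products of tuples in $\mathcal O_c$. This does not reach all the partial
products, because Theorem \ref{thm:reading} has no counterpart for infinite groups.
\end{remark}

\begin{problem}
Let $W$ be infinite. Is there a basis of $H(W)$ made of images of braids which
contains the images of all partial products of tuples in $\mathcal O_c$ and has
both positivity properties?
\end{problem}

\section{Rouquier complexes of dual standard braids}\label{sec:cat}

\subsection{Soergel bimodules and Rouquier complexes}
The group $W$ is again finite. Let $\cK$ be the bounded homotopy category of
Soergel bimodules over the real polynomial ring $R$ of \cite{EW}. Tensor products
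are written by juxtaposition, $(j)$ is the grading shift and $[i]$ is the
cohomological shift. The Grothendieck ring of $\cK$ is $H(W)$, with $v$ acting as
$(1)$, and the indecomposable bimodule $B_w$ has class $C'_w$ \cite{EW}.

Rouquier \cite{Rouquier} attaches to each $\beta\in B(W)$ an invertible complex
$F(\beta)$, with $F(\beta\beta')\cong F(\beta)F(\beta')$, whose class is the image
of $\beta$ in $H(W)$. For $s\in S$ one has
$$F(\bs)=[B_s\to R(1)],\qquad F(\bs\inv)=[R(-1)\to B_s],$$
with $B_s$ in cohomological degree zero, and $F(\bs^{\pm1})B_s\cong B_s(\mp1)$.

Put $\Hom^\bullet(M,N)=\bigoplus_{i,j}\Hom_\cK(M,N(j)[i])$, viewed as a right
$R$-module. Angle brackets denote the triangulated subcategory generated by some
objects and their grading shifts. For $y\in W$, let $E_y=F(\by\inv)$, and let $G_y$
be the Rouquier complex of the positive lift of the element $y\inv$ of $W$.

\begin{theorem}[Libedinsky--Williamson \cite{LW}]\label{thm:lw}
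The module $\Hom^\bullet(G_x,E_y)$ is zero if $x\ne y$. If $x=y$, it is free of rank
one and lies in cohomological degree zero.
\end{theorem}

For $f\in W$ and $X\subset W$, set
$$\cE(f,X)=\langle F(\bff)E_y\mid y\in X\rangle,\qquad
\cG(f,X)=\langle F(\bff)G_y\mid y\in X\rangle .$$
The following facts are standard. We include their proofs.

\begin{lemma}\label{lem:cat}
\begin{enumerate}
\item The $E_y$ generate $\cK$, and $\Hom^\bullet(E_x,E_y)=0$ unless $y\le x$.
\item If $fs>f$ and $Xs=X$, then $\cE(fs,X)=\cE(f,X)$ and $\cG(fs,X)=\cG(f,X)$.
\item For every Soergel bimodule $B$ and all $f,y\in W$, the module
$\Hom^\bullet(F(\bff)G_y,B)$ is graded free and lies in cohomological degree zero.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Compute $E_x$ and $G_x$ from a reduced expression. In each of them
$B_{x\inv}$ occurs once, in cohomological degree zero, and all other indecomposable
summands are shifts of $B_{y\inv}$ with $y<x$. Induction on $x$ gives
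$$\langle E_y\mid y\le x\rangle=\langle B_{y\inv}\mid y\le x\rangle
=\langle G_y\mid y\le x\rangle .$$
The first assertion follows, and the second follows with Theorem \ref{thm:lw}.

(2) The category
$\mathcal A=\langle R,B_s\rangle=\langle R,F(\bs)\rangle=\langle R,F(\bs\inv)\rangle$
is stable under left multiplication by $F(\bs^{\pm1})$. If $ys>y$, then
$\langle E_y,E_{ys}\rangle=\mathcal AE_y$ and
$\langle G_y,G_{ys}\rangle=\mathcal AG_y$, so these two categories are stable as
well. Now $X$ is a union of such pairs $\{y,ys\}$.

(3) The module in question is $\Hom^\bullet(G_y,E_fB)$. Call an object
\emph{filtered} if it is an iterated extension of grading shifts of the $E_x$. If
$sx>x$, the distinguished triangle $E_x(-1)\to E_xB_s\to E_{sx}$ shows that
$E_xB_s$ is filtered. If $sx<x$, then $E_xB_s\cong E_{sx}B_s(1)$ is filtered by the
first case. Hence $E_fB$ is filtered whenever $B$ is a product of bimodules $B_s$.
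For such $B$ the assertion follows from Theorem \ref{thm:lw} and the long exact
sequences. It passes to grading shifts, direct sums and direct summands, since
finitely generated graded projective $R$-modules are free.
\end{proof}

\subsection{Dual standard filtrations}
The last result categorifies Theorem \ref{thm:main}(4). The categorical counterpart
of Theorem \ref{thm:main}(3) is the linearity of Rouquier complexes of rational
permutation braids, proved in \cite{GobTw}.

\begin{theorem}\label{thm:cat}
\begin{enumerate}
\item The complexes $F(\bz_y)$ form a full exceptional sequence over $R$. That is,
they generate $\cK$, they satisfy $\Hom^\bullet(F(\bz_y),F(\bz_y))\cong R$, and
there is a total order $\prec$ on $W$ such that
$\Hom^\bullet(F(\bz_x),F(\bz_y))=0$ whenever $x\prec y$.
\item Every Soergel bimodule is an iterated extension in $\cK$ of complexes
$F(\bz_y)(j)$, with no cohomological shifts. For $B_w$, the number of factors
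$F(\bz_y)(j)$ is the coefficient of $v^j$ in $q_{y,w}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $G'_y=F(\bff_y)G_y$. We repeat the induction of Proposition \ref{prop:basis},
with Lemma \ref{lem:cat}(2) in place of Lemma \ref{lem:wall}. It shows that, for
each node $\nu=(f,g,d)$,
\begin{equation}\label{eq:generate}
\begin{aligned}
\langle F(\bz_y)\mid y\in X(\nu)\rangle&=\cE(f,X(\nu)),\\
\langle G'_y\mid y\in X(\nu)\rangle&=\cG(f,X(\nu)).
\end{aligned}
\end{equation}
Taking for $\nu$ the root, we see that the $F(\bz_y)$ generate $\cK$. They are
invertible, so $\Hom^\bullet(F(\bz_y),F(\bz_y))\cong R$.

Divide each $X(\nu)$ into \emph{parts}, listed as follows and omitting absent
children: first $X(\nu^0)$, then the one-element subsets of $Y(\nu)$ in an order
refining the Bruhat order, and last $X(\nu^+)$. By Lemma \ref{lem:sets}, no element
of a later part is below an element of an earlier part in the Bruhat order. Two
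distinct elements $x,y\in W$ lie in different parts $P\ni x$ and $Q\ni y$ of
$X(\nu)$ for exactly one node $\nu$. Declare $x\prec y$ if $P$ precedes $Q$. This is
a lexicographic order, hence a total order. By \eqref{eq:generate} applied to the
children of $\nu$, and by Definition \ref{def:braids} for the one-element parts,
$$F(\bz_x)\in\cE(f^*,P),\qquad G'_x\in\cG(f^*,P),\qquad F(\bz_y)\in\cE(f^*,Q).$$
Lemma \ref{lem:cat}(1) now gives $\Hom^\bullet(F(\bz_x),F(\bz_y))=0$ for $x\prec y$,
which proves (1). Theorem \ref{thm:lw} gives
\begin{equation}\label{eq:orth}
\Hom^\bullet(G'_x,F(\bz_y))=0\qquad\text{for all }x\ne y.
\end{equation}

Let $B$ be a Soergel bimodule. By (1), the categories $\langle F(\bz_y)\rangle$ form
a semiorthogonal decomposition of $\cK$. So $B$ is an iterated extension of objects
$F(\bz_y)M_y$, one for each $y$, where $M_y\in\langle R\rangle$ is a bounded complex
of graded free $R$-modules. By Theorem \ref{thm:lw}, the module
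$\Hom^\bullet(G'_y,F(\bz_y))$ is free of rank one. A generator defines a natural map
$$H^\bullet(M)=\Hom^\bullet(R,M)\longrightarrow\Hom^\bullet(G'_y,F(\bz_y)M)$$
preserving the cohomological degree. It is bijective for $M=R$, hence for all
$M\in\langle R\rangle$. Together with \eqref{eq:orth} this gives
$H^\bullet(M_y)\cong\Hom^\bullet(G'_y,B)$. By Lemma \ref{lem:cat}(3), the cohomology
of $M_y$ is graded free and lies in degree zero. Thus $M_y$ is homotopy equivalent
to a direct sum of modules $R(j)$, which proves the first assertion of (2). The
multiplicities for $B_w$ are obtained by taking classes in $H(W)$.
\end{proof}

\end{document}
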